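\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\qi}{q_{\scriptscriptstyle\rm I}}
\newcommand{\qf}{q_{\scriptscriptstyle\rm F}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\dfa}{\textsc{2dfa}}
\newcommand{\nfa}{\textsc{2nfa}}
\newcommand{\onfa}{\textsc{2onfa}}
\newcommand{\svfa}{\textsc{2svfa}}
\newcommand{\certify}{\textsc{Certify}}

\begin{document}
\title{Removing Choices at the Endmarkers\\ by a Product of Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}\small\noindent
\textbf{Abstract.}
Geffert, Guillon, and Pighizzini showed in 2011 that an $n$-state two-way
automaton whose nondeterministic choices are confined to the endmarkers has an
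equivalent two-way deterministic automaton with $O(n^{\log_2 n+6})$ states.
Their proof needs a normal form, a backward depth-first search of the
configuration graph, and a recursion implemented on a stack. Here we give a
short self-contained proof, with the bound $O(n^{\log_2 n+5})$. We split each
deterministic step into reading and moving, regard each half as a
transposition, and multiply all these transpositions. An automaton can apply
the product in three moves, and one cycle of the product lists everything that
leads deterministically to a given configuration at an endmarker. Repeated
squaring finishes the proof. The same permutation also gives the known
simulation by halting self-verifying automata with $O(n^8)$ states.

\medskip\noindent
\textbf{Keywords:} two-way automata, outer nondeterminism, descriptional
complexity
\end{quotation}

\section{Introduction}\label{s:intro}

How many states does a two-way deterministic automaton (\dfa) need in order to
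simulate a two-way nondeterministic automaton (\nfa)? Sakoda and
Sipser~\cite{SS78} asked this in 1978. Recent preprints of
OpenAI~\cite{Ope26a,Ope26b} give exponential lower bounds, over growing
alphabets, both for this simulation and for the complementation of \nfa s.

Much smaller simulations exist for restricted machines. In 2003, Geffert,
Mereghetti, and Pighizzini~\cite{GMP03} obtained a bound $n^{\log_2n+O(1)}$ for
unary \nfa s. In 2011, Geffert, Guillon, and Pighizzini~\cite{GGP11} extended
it to \emph{two-way outer-nondeterministic automata} (\onfa s). These may use
any alphabet and reverse the head anywhere, but they make choices only at the
endmarkers. The main theorem of that paper~\cite[Theorem~5.1]{GGP11} converts
every $n$-state \onfa\ into a \dfa\ with $O(n^{\log_2n+6})$ states.

The bound comes from Savitch's repeated squaring~\cite{Sav70}, applied to the
configurations at the endmarkers. The difficulty is to decide whether one such
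configuration leads directly to another. We cannot just run the machine, since
it may loop inside the input, and a finite control cannot count its steps.
In~\cite{GGP11}, the machine is first put into a normal form that removes
choices from the right endmarker and restricts stationary moves. Then Sipser's
backward depth-first search~\cite{Sip80}, in the version of~\cite{GMP07}, is
adapted to this form. The search has four kinds of states, whose transitions
are derived case by case in an appendix. Finally, the recursion is implemented
with the stack of~\cite{GMP03}.

It is well known that a tour of a tree can be seen as a cycle of a permutation.
This was used by Cook and McKenzie~\cite{CM87}, and it underlies the reversible
simulations in~\cite{KW97,LMT00,KO20} and the representation of \dfa s by
matchings in~\cite{Ope26a}. The most compact treatment for two-way automata
that we know is due to Arif~\cite[Section~2]{Ari26}. It also eliminates
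stationary moves first, orders the left and right predecessors of each
configuration, and implements the passage to a child, a sibling, or a parent by
a table for four copies of each state.

\medskip
In this paper we do not program a traversal. We multiply the transpositions
along \emph{all} deterministic steps of the machine. By a classical observation
of D\'enes~\cite{Den59}, the transpositions along the edges of a tree multiply
to a single cycle \emph{in whatever order they are taken}. We may therefore
choose the order that is easiest for an automaton: first all readings of a
symbol, then all moves to the right, then all moves to the left. Each of these
three groups is executed in one move. No lists of predecessors are needed, and
neither stationary moves nor choices at the right endmarker have to be removed.
We obtain the following:
\begin{itemize}
\item Every $n$-state \onfa\ has an equivalent halting \dfa\ with
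  $O(n^{\log_2n+5})$ states, whatever the alphabet. This is the main theorem
  of~\cite{GGP11}, with a smaller exponent.
\item Every $n$-state \onfa\ has an equivalent halting self-verifying automaton
  with $O(n^8)$ states, as in~\cite[Theorem~4.1]{GGP11}.
\end{itemize}
The reduction to reachability between endmarker configurations is
from~\cite{GGP11}, the use of the tree of predecessors is Sipser's idea, and the
squaring is Savitch's. Our contribution is the use of D\'enes' product in place
of the normal form and the search. No cited result is assumed in the proofs.

Section~\ref{s:prel} fixes the notation and proves the fact about
transpositions. Section~\ref{s:perm} constructs the permutation, and
Section~\ref{s:deter} derives the main theorem. The self-verifying simulation,
which the main theorem does not need, is in Section~\ref{s:sv}. We close with
some remarks in Section~\ref{s:concl}.

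\section{Preliminaries}\label{s:prel}

We use the model of~\cite{GGP11}. A \nfa\ $\A=(Q,\Sigma,\delta,\qi,F)$ has a
transition function
\[
  \delta:Q\times(\Sigma\cup\{\lend,\rend\})\to 2^{D},
  \qquad\text{where } D=Q\times\{-1,0,+1\}.
\]
On input $w=w_1\cdots w_\ell$, the tape cells $0,\dots,\ell+1$ contain
$w_0=\lend,\,w_1,\dots,w_\ell,\,w_{\ell+1}=\rend$. If $(q,d)\in\delta(p,w_i)$,
then $\A$ can pass from state $p$ at cell $i$ to state $q$ at cell $i+d$. No
transition leaves the tape. A \emph{configuration} consists of a state and a
cell. The input is accepted if some computation from $\qi$ at cell~$0$ reaches a
state of $F$, at any cell. The machine is a \onfa\ if $|\delta(p,a)|\le1$ for
all $p\in Q$ and $a\in\Sigma$, and a \dfa\ if this holds for the endmarkers as
well. It is \emph{halting} if it has no infinite computation on any input.

A \emph{test} for a property of inputs is a \dfa\ with two halting states,
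\emph{yes} and \emph{no}, which, started at any cell of any input, reaches
\emph{yes} if the property holds and \emph{no} otherwise. Its \emph{size} is the
number of its other states. To test the conjunction of two properties, take
disjoint copies of their tests, identify \emph{yes} of the first with the
initial state of the second, and merge the two states \emph{no}. For the
disjunction, exchange the roles of \emph{yes} and \emph{no}. Thus \emph{sizes
add under conjunction and disjunction}.

The \emph{swap} of $u$ and $v$ is the permutation that exchanges $u$ with $v$
and fixes everything else. It is a transposition, or the identity if $u=v$.

\begin{lemma}[\cite{Den59}]\label{l:tree}
Let $T$ be a finite tree. The product of the swaps along its edges, taken once
each in any order, is a single cycle through all vertices of $T$.
\end{lemma}

\begin{proof}
Insert the edges one at a time, in the given order. We claim that the cycles of
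the current product are the components of the current graph. Initially, both
are singletons. A new edge $\{u,v\}$ joins two different components, since $T$
is acyclic, and hence two different cycles $(u\;u_1\cdots u_g)$ and
$(v\;v_1\cdots v_h)$. Following the current product by the swap of $u$ and $v$
replaces them by the one cycle $(u\;u_1\cdots u_g\;v\;v_1\cdots v_h)$. At the
end there is only one component.
\end{proof}

\section{Outer-nondeterministic automata and the permutation $\pi$}\label{s:perm}

Let $\A$ be a \onfa\ with $n$ states. Call a configuration \emph{outer} if its
cell holds an endmarker. The set $V$ of outer configurations has $2n$ elements.
We identify it with $Q\times\{\lend,\rend\}$, so that it does not depend on the
input. A \emph{segment} is a computation path of at least one step that begins
and ends in $V$ and has no outer configuration in between. Our goal in this
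section is a test of linear size for the existence of a segment with given
ends.

Fix an input $w$ of length $\ell$. A \emph{point} is a triple $(q,d,i)$ with
$(q,d)\in D$ and $0\le i\le\ell+1$. It means that $\A$ is in state $q$ at cell
$i$ and still has to move its head by $d$. Configurations are the points with
$d=0$. We draw two kinds of arcs between points:
\[
\begin{array}{lll}
\text{\emph{reading arcs}} & (p,0,i)\to(q,d,i),
   & \text{if } 1\le i\le\ell \text{ and } \delta(p,w_i)=\{(q,d)\};\\[3pt]
\text{\emph{moving arcs}} & (q,d,i)\to(q,0,i+d),
   & \text{if } d=\pm1 \text{ and } 0\le i+d\le\ell+1.
\end{array}
\]
At most one arc leaves each point, and none leaves an outer configuration.
Following the arcs amounts to running $\A$ until it is in an outer
configuration. For $y\in V$, let $T(y)$ be the set of points from which a
directed path, possibly empty, leads to $y$. Then, for $x=(p,0,i)\in V$,
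\begin{equation}\label{e:segment}
\text{there is a segment from $x$ to $y$}
\iff
(q,d,i)\in T(y)\text{ for some }(q,d)\in\delta(p,w_i).
\end{equation}

Let $\pi$ be the product of the swaps along all arcs, applied in this order:
first the reading arcs, sorted by their source states according to a fixed
order on $Q$; then the moving arcs with $d=+1$; then those with $d=-1$. Arcs
that are tied in this order have no common point, so ties do not matter.

\begin{lemma}\label{l:cycle}
For every $y\in V$, the cycle of $\pi$ through $y$ consists exactly of the
points of $T(y)$.
\end{lemma}

\begin{proof}
Consider an arc $u\to v$. Since $u\ne y$ and no other arc leaves $u$, we have
$u\in T(y)$ if and only if $v\in T(y)$. So each arc lies either inside $T(y)$ or
outside it, and the swaps along the latter arcs fix every point of $T(y)$. The
arcs inside connect $T(y)$, and there are $|T(y)|-1$ of them, one leaving each
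point other than $y$. Hence they form a tree, and Lemma~\ref{l:tree} applies.
\end{proof}

An automaton \emph{holds} the point $(q,d,i)$ by keeping the pair $(q,d)$ in its
finite control and its head at cell $i$. It applies $\pi$ to this point in three
moves, one for each group of arcs.
\begin{itemize}
\item \emph{Reading arcs.} On a symbol $a\in\Sigma$, apply to the pair the
  permutation $\sigma_a$ of $D$ obtained by swapping $(p,0)$ with the element of
  $\delta(p,a)$, if there is one, for each $p\in Q$ in turn. (This permutation
  depends only on $a$, so it is part of the transition table.) On an endmarker,
  do nothing.
\item \emph{Moving arcs, for $e=+1$ and then for $e=-1$.} If the pair is
  $(q,e)$, change it to $(q,0)$ and move the head by $e$. If it is $(q,0)$,
  change it to $(q,e)$ and move the head by $-e$. If the pair is $(q,-e)$, or if
  the head would leave the tape, do nothing instead.
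\end{itemize}

\begin{lemma}\label{l:test}
For all $x,y\in V$, there is a test of size $12n+1$ for the existence of a
segment from $x$ to $y$.
\end{lemma}

\begin{proof}
Let $x$ consist of the state $p$ and the endmarker $a$. The test walks to the
endmarker of $y$, starts holding $y$, and repeats the following round:
\begin{quote}
Apply $\pi$. If the head scans $a$ and the pair belongs to $\delta(p,a)$, answer
\emph{yes}. Otherwise, if the point held is $y$, answer \emph{no}.
\end{quote}
Both conditions depend only on the pair and the scanned symbol. By
Lemma~\ref{l:cycle}, the sequence $\pi(y),\pi^2(y),\dots$ returns to $y$ after
listing exactly the points of $T(y)$. So the test halts, and its answer is
correct by~\eqref{e:segment}. It needs one state for the initial walk, and
$|D|=3n$ states for each of the four moves of a round: three for $\pi$ and one
for the checks.
\end{proof}

\section{Subexponential deterministic simulation}\label{s:deter}

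We first express acceptance as reachability within $V$. We may assume
$F\ne\emptyset$, since otherwise the language is empty. Pick $\qf\in F$ and, for
all $p\in F$, redefine $\delta(p,\lend)=\{(\qf,0)\}$ and
$\delta(p,a)=\{(\qf,-1)\}$ for $a\ne\lend$. The machine is still an $n$-state
\onfa, and no computation changes before it first reaches $F$. Now an input is
accepted if and only if a sequence of segments, possibly empty, leads from
$s=(\qi,\lend)$ to $f=(\qf,\lend)$. A shortest such sequence repeats no element
of $V$, so it has fewer than $2n$ segments.

\begin{theorem}\label{t:deter}
Every $n$-state \onfa\ has an equivalent halting \dfa\ with $O(n^{\log_2n+5})$
states.
\end{theorem}

\begin{proof}
For $x,y\in V$, let $R_k(x,y)$ be the property of the input that some sequence
of at most $2^k$ segments leads from $x$ to $y$. Then $R_0(x,y)$ has a test of
size at most $12n+1$: it is always true if $x=y$, and Lemma~\ref{l:test} applies
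if $x\neq y$. Moreover,
\[
  R_{k+1}(x,y)\iff\bigvee_{z\in V}\bigl(R_k(x,z)\wedge R_k(z,y)\bigr).
\]
The right-hand side has $4n$ occurrences of $R_k$, and sizes add. By induction,
$R_k(x,y)$ has a test of size at most $(12n+1)(4n)^k$.

Take $k=\lceil\log_2(2n)\rceil<\log_2n+2$. The test for $R_k(s,f)$, with
\emph{yes} as its final state, is a halting \dfa\ equivalent to $\A$. Its number
of states is at most
\[
  (12n+1)(4n)^{\log_2n+2}+2\;=\;16\,(12n+1)\,n^{\log_2n+4}+2. \qedhere
\]
\end{proof}

\section{Simulation by halting self-verifying automata}\label{s:sv}

A \emph{self-verifying} automaton (\svfa) is a \nfa\ whose computations may
accept, reject, or abort without an answer. On each input, some computation must
give the correct answer and none may give the wrong one. In this section we show
that $\pi$ also suffices for the simulation of \onfa s by such machines. We keep
the plan of~\cite[Section~4]{GGP11}: inductive counting~\cite{Imm88,Sze88}, with
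sequences of segments guessed backwards.

Let $\A$, $s$, and $f$ be as in Section~\ref{s:deter}, and let $V_t$ be the set
of outer configurations reachable from $s$ by at most $t$ segments. For $x\in V$
and $t<2n$, the subroutine $\certify(x,t)$ starts by holding $x$ and repeats the
following, where $z$ is the outer configuration currently held:
\begin{quote}
If $z=s$, return. Otherwise, if $t$ jumps have been made, abort. Otherwise, go
through $\pi(z),\pi^2(z),\dots,z$. At any point $(q,d,i)$ of this list that lies
on an endmarker, the subroutine may \emph{jump} to a configuration $(p,0,i)$
with $(q,d)\in\delta(p,w_i)$, and begin the next repetition there. If it
finishes the list without jumping, abort.
\end{quote}
By Lemma~\ref{l:cycle} and~\eqref{e:segment}, the possible targets of the jump
are exactly the beginnings of segments ending in $z$. Hence $\certify(x,t)$
always halts, and it can return if and only if $x\in V_t$. The end of the list is
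recognized without storing $z$, because $z$ is the only outer configuration in
$T(z)$. So, besides its parameters, the subroutine needs $O(n^2)$ states, for the
pair and the number of jumps.

\begin{theorem}\label{t:sv}
Every $n$-state \onfa\ has an equivalent halting \svfa\ with $O(n^8)$ states that
makes choices only at the left endmarker.
\end{theorem}

\begin{proof}
The machine works in stages $t=0,\dots,2n-1$. It enters stage $t$ knowing
$c=|V_t|$; initially $c=1$. For each $y\in V$, it runs through all $x\in V$ and
nondeterministically selects some of them. For each selected $x$, it calls
$\certify(x,t)$ and runs the test for $R_0(x,y)$. At the end of this pass, it
aborts unless the number $j$ of selected elements equals $c$. A computation that
survives has selected exactly $V_t$, and some computation does survive. In such a
computation, $y\in V_{t+1}$ if and only if one of the tests answered \emph{yes}.
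Counting these $y$ gives $c'=|V_{t+1}|$ for the next stage. The machine accepts as
soon as it finds $f\in V_{t+1}$, and rejects if all stages end without this.

All computations halt. Each of $t,c,c',y,x,j$ takes at most $2n+1$ values, one bit
records the outcome of the tests, and the subroutines need $O(n^2)$ states. This
gives $O(n^8)$ states. Choices are needed only at the endmarkers. To make a choice
due at the right endmarker, the machine walks to the left one, chooses there, and
walks back, which costs a constant factor.
\end{proof}

Taking either the accepting or the rejecting states as final, we get halting
\onfa s with $O(n^8)$ states for the language of $\A$ and for its complement.

\section{Concluding remarks}\label{s:concl}

Infinite loops, the obstacle to a direct simulation, never had to be detected.
They lie outside the sets $T(y)$, and what $\pi$ does there is irrelevant. Two
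further points of comparison with~\cite{GGP11} are worth recording:
\begin{itemize}
\item Our segment test is larger by a constant factor than the $4n-3$ states used
  there for machines already in normal form. When such constants matter, as
  in~\cite{Ari26}, an explicit traversal remains the better tool.
\item The conditional and unambiguous simulations of~\cite[Section~6]{GGP11} read
  the input only to test for segments. Lemma~\ref{l:test} can serve this purpose,
  with $V$ as the vertex set of the graph to be searched.
\end{itemize}
The term $\log_2n$ in the exponent of Theorem~\ref{t:deter} comes entirely from the
squaring. Our argument does not show whether it can be avoided.

\end{document}
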